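\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\PP{{\bf P}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\rate}{\operatorname{rate}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title[Gr\"obner bases of quadrics for sets of points]{Gr\"obner bases of quadrics for sets of points and a conjecture of Polishchuk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite set of points of projective space with at most $2k$ points on every $k$-plane, $k\geq 1$. We show that the coordinate ring of $X$ is Koszul, as conjectured by Polishchuk. Over an algebraically closed field of characteristic $\neq 2$ we show that it is even defined by a Gr\"obner basis of quadrics. Both results extend to reduced Cohen-Macaulay algebras of any dimension.
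\end{abstract}
\maketitle

\section{Introduction}

Let $R=S/I$ be a standard graded algebra over a field $K$, where $S$ is a polynomial ring and $I$ contains no linear forms. One calls $R$ \emph{quadratic} if $I$ is generated in degree $2$, \emph{Koszul} if $\Tor_i^R(K,K)$ is concentrated in degree $i$ for all $i$, and \emph{G-quadratic} if the initial ideal $\ini(I)$ is generated in degree $2$ for suitable coordinates and a suitable term order. Each of these conditions is strictly stronger than the one before it.

Kempf \cite{K} proved that the coordinate ring of at most $2n$ points of $\PP^n$ in general linear position is Koszul, and Conca, Rossi and Valla \cite{CRV} proved that it is G-quadratic. To describe what should happen in special position, let $d\geq 2$ and call a finite set $X$ of $K$-rational points of $\PP^n$ \emph{$d$-sparse} if every linear subspace of dimension $k\geq 1$ contains at most $dk$ points of $X$. The coordinate ring of a $2$-sparse set is quadratic, by results of Lam \cite{L} and Green \cite{G}. Polishchuk \cite{P} conjectured that it is Koszul.

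Polishchuk gave a combinatorial criterion which confirms the conjecture for $n\leq 4$. It also applies when $X$ is the union of two linearly independent sets, each disjoint from the span of the other. Conca \cite{C1,C2} studied Artinian quadratic algebras $A$ with $\dim A_2\leq 3$ and obtained the conjecture for at most $n+4$ points spanning $\PP^n$. His method is to find a linear form $y\in A$ with $y^2=0$ and to distinguish cases according to $\dim yA_1$, the best case being $yA_1=A_2$. D'Al\`i \cite{D} extended this analysis to non-Artinian algebras with $\dim A_2=3$.

We prove the conjecture in general. In characteristic $\neq 2$ we show that its hypothesis says exactly that Conca's best case occurs in some Artinian reduction.

\begin{theorem}
\label{main}
Let $X\subset \PP^n$ be a non-empty finite set of $K$-rational points and let $R$ be its coordinate ring.
\begin{itemize}
\item[(1)] If $X$ is $2$-sparse, then $R$ is Koszul.
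\item[(2)] Let $K$ be algebraically closed of characteristic $\neq 2$. Then $X$ is $2$-sparse if and only if there are $x,y\in R_1$ with
$$y^2\in xR_1 \quad\mbox{ and }\quad R_2=xR_1+yR_1 .$$
In this case $R$ is G-quadratic.
\end{itemize}
\end{theorem}

There is a companion statement in higher degree. Let $t_i$ be the top degree of $\Tor_i^R(K,K)$. Backelin's rate of $R$ is $\rate(R)=\sup_{i\geq 2}(t_i-1)/(i-1)$, so that $R$ is Koszul if and only if $\rate(R)\leq 1$.

\begin{theorem}
\label{higher}
Let $X$ be a $d$-sparse set of points with coordinate ring $R$. Then $R$ is defined by equations of degree $\leq d$, and $\rate(R)\leq d-1$.
\end{theorem}

Eisenbud and Koh \cite{EK} proved that a $d$-sparse set is cut out scheme-theoretically in degree $d$. For points in general linear position see Treger \cite{T} and Conca, De Negri and Rossi \cite{CDR}. We prove the bound on the equations for every $d$ because the bound on the rate depends on it, but in view of \cite{L} we claim no priority for it.

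These results pass to higher dimension. We write $e(R)$ for the multiplicity of $R$ and set $\codim(R)=\dim_K R_1-\dim R$.

\begin{corollary}
\label{CM}
Let $R$ be a reduced Cohen-Macaulay standard graded algebra over an algebraically closed field $K$, and let $d\geq 2$. Assume that, for every intersection $J$ of minimal primes of $R$, either $R/J$ is a polynomial ring or $e(R/J)\leq d\codim(R/J)$. Then:
\begin{itemize}
\item[(1)] $R$ is defined by equations of degree $\leq d$, and $\rate(R)\leq d-1$. In particular $R$ is Koszul if $d=2$.
\item[(2)] If $d=2$ and the characteristic is not $2$, then $R$ is G-quadratic. Its $h$-vector has the form $(1,h_1,h_2)$, and the Poincar\'e series of every finitely generated graded $R$-module is a polynomial divided by $1-h_1t+h_2t^2$.
\end{itemize}
\end{corollary}

The main idea is to let the Artinian reduction move. We take for $x$ a linear form with indeterminate coefficients, solve $y^2\in xR_1$, and differentiate the solution with respect to the coefficients of $x$. This shows that the quotient $R_2/(xR_1+yR_1)$ splits along the fibres of the function $y/x$ on $X$. For a set of $2n$ points, a count then shows that each fibre is a single point.

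\section{Proof of the main result}

Sparsity and the Koszul property are unaffected by field extensions, so in this section $K$ is algebraically closed. We will deduce \ref{main} from the following.

\begin{proposition}
\label{TH}
Let $R$ be the coordinate ring of a $2$-sparse set $X$. There are $x,y,z\in R_1$ such that
$$yz\in xR_1 \quad\mbox{ and }\quad R_2=xR_1+yR_1=xR_1+zR_1.$$
If the characteristic is not $2$, one can take $z=y$.
\end{proposition}

The way to use such linear forms is known. Part (1) of the next lemma adapts a filtration argument of \cite{CRV}, and part (2) is essentially \cite[Lemma 2]{C1}.

\begin{lemma}
\label{crit}
Let $R$ be a Cohen-Macaulay standard graded algebra of dimension $m$ and let $x_1,\dots,x_m,y,z\in R_1$. Assume that $yz=0$ and $A_2=yA_1=zA_1$ in $A=R/(x_1,\dots,x_m)$. Then $A_3=0$ and:
\begin{itemize}
\item[(1)] $R$ is Koszul.
\item[(2)] If $y=z$, then $R$ is G-quadratic.
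\end{itemize}
\end{lemma}

\begin{proof}
We have $A_3=yzA_1=0$. Hence $x_1,\dots,x_m$ is a regular sequence.

(1) It is enough to show that $A$ is Koszul \cite[Theorem 4]{BF}. Consider the family consisting of $0$ and of the ideals of $A$ that are generated by linear forms and contain $y$ or $z$. Let $J\neq 0$ be in the family, say $y\in J$. If $J\neq (y)$, let $J'$ be generated by a hyperplane of $J_1$ containing $y$. Then $J/J'$ is cyclic and $J':J$ is the maximal ideal, since $A_2\subseteq J'$. If $J=(y)$, then $0:J$ contains $z$, and it is generated by linear forms because $A_2=zA_1$. So the family is a Koszul filtration, and $A$ is Koszul by \cite{CTV}.

(2) We may assume $A\neq K$. We may also assume $y\neq 0$ in $A$, for otherwise $A_2=0$ and any linear form can replace $y$. Choose a basis $u_1,\dots,u_c,y,x_1,\dots,x_m$ of $R_1$ and use the revlex order with the variables in this decreasing order. Then $\ini(I)$ contains $y^2$ and $(u_1,\dots,u_c)^2$, hence every cubic monomial in $u_1,\dots,u_c,y$. Since the $x_j$ form a regular sequence, they divide no minimal generator of $\ini(I)$, see \cite[Theorem 15.13]{E}. So $\ini(I)$ is generated by quadrics.
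\end{proof}

\begin{proof}[Proof of \ref{main}, assuming \ref{TH}]
In view of \ref{crit}, it only remains to show that the existence of $x,y$ as in (2) forces $X$ to be $2$-sparse. Let $Y\subseteq X$ span a subspace of dimension $k\geq 1$, and let $A$ be the coordinate ring of $Y$ modulo $x$. Then $y^2=0$, $A_2=yA_1$ and $A_3=0$. Hence $A$ is an Artinian reduction, $\dim A_1=k$ and $\dim A_2\leq k-1$. It follows that $|Y|=\dim_K A\leq 2k$.
\end{proof}

We now fix the notation for the proof of \ref{TH}. Choose a vector $p_i\in K^{n+1}$ representing each point $i\in X$. For $Y\subseteq X$ let $\rank Y$ be the dimension of the span of the $p_i$ with $i\in Y$, and set $N=\rank X$. Since $X$ is $2$-sparse, every non-empty $Y\subseteq X$ satisfies
\begin{equation}
\label{sparse}
|Y|\leq 2\rank Y-1, \quad\mbox{ with equality only if } |Y|=1 .
\end{equation}

The case $|X|=1$ is trivial. If $2\leq |X|<2N-2$, choose a point of the span of $X$ which lies on no smaller subspace spanned by points of $X$. Adding it to $X$ preserves $2$-sparsity, by \eqref{sparse}. Since the conclusion of \ref{TH} passes to quotient rings, we assume from now on that
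\begin{equation}
\label{tight}
|X|=2N-2 .
\end{equation}

Evaluation at the $p_i$ identifies $R_1$ with an $N$-dimensional subspace $V$ of the ring $K^X$ of functions on $X$, and $R_j$ with the span $V^j$ of the $j$-fold products of elements of $V$. For a field $F\supseteq K$ we set $V_F=V\otimes_KF\subseteq F^X$. We look for $x,y,z,w\in V_F$ with
\begin{equation}
\label{goal}
yz=xw \quad\mbox{ and }\quad xV_F+yV_F=xV_F+zV_F=F^X .
\end{equation}
These conditions are locally closed, with or without the extra condition $y=z$. By the Nullstellensatz it is enough to satisfy them over some extension $F$ of $K$.

A $K$-derivation $D$ of $F$ acts on $F^X$ coordinatewise and preserves $V_F$. Let $x\in V_F$ be a unit of $F^X$, and set $E=x^{-1}V_F$ and $\xi=Dx/x$. Then $E$ contains $1$ and $\xi$, and
\begin{equation}
\label{der}
Du+\xi u=x^{-1}D(xu)\in E \quad\mbox{ for every } u\in E .
\end{equation}
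We call $x$ \emph{generic} if its coordinates $s_1,\dots,s_N$ in a basis of $V$ are algebraically independent over $K$. A generic $x$ lies in no proper subspace of $V_F$ defined over $K$. In particular it is a unit.

The heart of the proof is the following lemma.

\begin{lemma}
\label{ml}
Let $x$ be generic, let $F$ be a separable algebraic extension of $K(s_1,\dots,s_N)$, and set $E=x^{-1}V_F$. If $f\in E$ is a non-constant function and $f^2\in E$, then $E+fE=F^X$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_m$ be the fibres of $f:X\to F$. The ring $B=F[f]$ consists of the functions that are constant on each $X_j$.

The derivations $\partial/\partial s_j$ extend to $F$. So for every $\xi\in E$ there is a $K$-derivation $D$ of $F$ with $Dx/x=\xi$. By \eqref{der} the elements
$$a=Df+\xi f \quad\mbox{ and }\quad b=2fDf+\xi f^2$$
belong to $E$. Note that $Df\in B$, because equal values of $f$ have equal derivatives. We have
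\begin{equation}
\label{key}
\xi f=a-Df \quad\mbox{ and }\quad \xi f^2=2fa-b .
\end{equation}

Set $T=E+fE$. The second equation of \eqref{key} gives $fT\subseteq T$. Hence $T=BE$ is the direct sum of the restrictions $E|_{X_j}$, and it contains $B$. The first equation now gives $T=E+B$. Setting $E_0=E\cap B$ and comparing dimensions, we get
\begin{equation}
\label{one}
\sum_{j=1}^m \rank X_j=N+m-\dim E_0 .
\end{equation}

Now take $\xi\in E_0$. Then $a$ and $b$ lie in $B$, hence in $E_0$. By \eqref{key}, the subspace $E_0+fE_0$ of $B$ is stable under multiplication by $f$. As it contains $1$, it equals $B$. So the map
$$E_0\oplus E_0\to B, \qquad (u,v)\mapsto u+fv,$$
is surjective. Its kernel contains $(f,-1)$ and $(f^2,-f)$, which are independent since $f$ is not constant. Therefore
\begin{equation}
\label{two}
m\leq 2\dim E_0-2 .
\end{equation}

From \eqref{sparse}, \eqref{one} and \eqref{two} we obtain
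$$|X|=\sum_{j=1}^m|X_j|\leq \sum_{j=1}^m(2\rank X_j-1)=2N+m-2\dim E_0\leq 2N-2 .$$
By \eqref{tight} equality holds throughout, and by \eqref{sparse} each $X_j$ is a single point. Thus $T\supseteq B=F^X$.
\end{proof}

To apply \ref{ml} in positive characteristic we need $f$ to be separable over $K(s_1,\dots,s_N)$. The following fact is well known, see for instance \cite[Chapter 4]{Pf}.

\begin{lemma}
\label{zero}
Over a separably closed field $F$ of characteristic $p\neq 2$, any $r$ quadratic forms in $r+1$ variables have a non-trivial common zero.
\end{lemma}

\begin{proof}
We may assume that $p>0$ and that the forms are non-zero. The intersection product of the $r$ quadrics of $\PP^r_F$ is represented by a zero-cycle of degree $2^r$ supported on their common zero locus \cite[Chapter 2]{Fu}. So this locus has a closed point of degree prime to $p$. Every finite extension of $F$ has degree a power of $p$, and hence the point is rational.
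\end{proof}

\begin{proof}[Proof of \ref{TH} in characteristic $\neq 2$]
Let $x$ be generic, let $F$ be a separable closure of $K(s_1,\dots,s_N)$, and set $E=x^{-1}V_F$. Squaring induces a quadratic map $E/F\cdot 1\to F^X/E$ from a space of dimension $N-1$ to a space of dimension $N-2$. By \ref{zero} there is a non-constant $f\in E$ with $f^2\in E$. By \ref{ml} the elements $y=z=xf$ and $w=xf^2$ satisfy \eqref{goal}.
\end{proof}

In characteristic $2$ one cannot always take $y=z$, see \ref{ex2}. We give a second argument, valid in every characteristic, which produces $y$ and $z$ separately. It needs two more lemmas. The first is a form of Laman's rigidity theorem, compare \cite{LY}.

\begin{lemma}
\label{laman}
Let the $2N$ coordinates of $x,y\in V_F$ be algebraically independent over $K$ and generate $F$. Then $xV_F+yV_F=F^X$.
\end{lemma}

\begin{proof}
Let $Y\subseteq X$ be non-empty and restrict all functions to $Y$. Set $f=y/x$, $E=x^{-1}V_F$ and $T=E+fE$. We show that $T=F^Y$ by induction on $|Y|$, the case $|Y|=1$ being clear.

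If $|Y|\geq 2$, then $|Y|\leq 2\dim E-2$. So the space of the $g\in E$ with $fg\in E$ has dimension at least $2$ and contains a non-constant $g$. Let $D$ be a $K$-derivation of $F$ and $\xi=Dx/x$. By \eqref{der},
$$gDf=\bigl(D(fg)+\xi fg\bigr)-f(Dg+\xi g)\in T .$$
Since $Dx$ and $Dy$ can be prescribed arbitrarily in $V_F$, the element $Df=Dy/x-f\xi$ runs over all of $T$. Hence $gT\subseteq T$, and $T$ is the direct sum of its restrictions to the fibres of $g$. These are proper subsets of $Y$, and we conclude by induction.
\end{proof}

For $g\in F^X$ let $K(g)$ be the field generated by the values of $g$.

\begin{lemma}
\label{ears}
Let $x\in V_F$ be generic and let $g\in F^X$ satisfy $gx\in V_F$. If $V_F+gV_F$ has codimension $k>0$ in $F^X$, then $\trdeg_KK(g)\leq |X|-2k-1$.
\end{lemma}

\begin{proof}
For $Z\subseteq X$ let $W(Z)\subseteq K^X$ be the space of linear relations among the $p_i$ with $i\in Z$, and let $U(Z)\subseteq F^X$ be the space of linear relations among the vectors $q_i=(p_i,g_ip_i)$ with $i\in Z$. Thus $\lambda\in U(Z)$ if and only if both $\lambda$ and $g\lambda$ are in $W(Z)_F$. Set
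$$w(Z)=\dim W(Z)=|Z|-\rank Z,\qquad k(Z)=\dim U(Z),$$
and let $\tau(Z)=\trdeg_KK(g|_Z)$. Since $U(X)$ is the orthogonal of $V_F+gV_F$, we have $k(X)=k$.

Consider the matroid of the vectors $q_i$. The function $k$ is additive over its connected components and $\tau$ is subadditive. A component $Y$ with one element has $k(Y)=0$ and $\tau(Y)\leq |Y|$. A component with more elements has $2w(Y)\leq |Y|-2$ by \eqref{sparse}. So it suffices to show that each component $Y$ with $|Y|\geq 2$ satisfies the inequality
\begin{equation}
\label{ear}
\tau(Z)\leq 2w(Z)-2k(Z)+1
\end{equation}
with $Z=Y$. We start from a circuit and enlarge it.

Let $Z\subseteq Y$ be a circuit. Then $k(Z)=1$ and there is $\lambda\in U(Z)$ with support $Z$. Set $\mu=g\lambda$. The values $g_i=\mu_i/\lambda_i$, $i\in Z$, are rational functions over $K$ of the point $(\lambda:\mu)$ of the projective space of $W(Z)\oplus W(Z)$. Hence $\tau(Z)\leq 2w(Z)-1$, which is \eqref{ear}.

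Now assume that \eqref{ear} holds for a non-empty proper subset $Z$ of $Y$. Since $Y$ is connected, some circuit $C\subseteq Y$ meets both $Z$ and $Y\setminus Z$. Choose it so that $L=C\setminus Z$ is minimal, and set $Z'=Z\cup L$. The $q_i$ with $i\in L$ are independent, since $L$ is a proper subset of $C$.

We have $k(Z')=k(Z)+1$. Indeed, otherwise the restriction of $U(Z')$ to $L$ has dimension at least $2$, and the support of some element of $U(Z')$ meets $L$ without containing it. This support is a union of circuits. One of them meets $L$, and it also meets $Z$ because $L$ is independent. This contradicts the minimality of $L$.

Let $\overline W\subseteq K^L$ be the restriction of $W(Z')$ to $L$. Its dimension is $\delta=w(Z')-w(Z)$. Take $\lambda\in U(Z')$ with support $C$ and set $\mu=g\lambda$. The space
$$P=\{(a,b)\in V_F\oplus V_F :\ b_i=g_ia_i \mbox{ for all } i\in Z\}$$
is defined over $K'=K(g|_Z)$. For $(a,b)\in P$ the sum of the $\lambda_ib_i-\mu_ia_i$ over $Z'$ is zero, and so is each term with $i\in Z$. Hence
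\begin{equation}
\label{lin}
\sum_{i\in L}(\lambda_ib_i-\mu_ia_i)=0 \quad\mbox{ for all } (a,b)\in P .
\end{equation}
We view \eqref{lin} as a system of linear equations over $K'$ for the element $(\lambda|_L,\mu|_L)$ of $\overline W_F\oplus\overline W_F$.

This system is not trivial. If it were, the choice $(a,b)=(x,gx)$ would give $\sum_{i\in L}\nu_ix_i=0$ for all $\nu\in \overline W$. As $x$ is generic, it would follow that $\sum_{i\in L}\nu_ip_i=0$ for all $\nu\in\overline W$. Then $\lambda|_L$ would be a relation among the $q_i$ with $i\in L$, which are independent.

So the point $(\lambda|_L:\mu|_L)$ lies on a hyperplane of $\PP^{2\delta-1}$ defined over $K'$. Since $g_i=\mu_i/\lambda_i$ for $i\in L$, we get $\tau(Z')\leq \tau(Z)+2\delta-2$. Thus \eqref{ear} holds for $Z'$, and after finitely many steps for $Y$.
\end{proof}

\begin{proof}[Proof of \ref{TH} in any characteristic]
Let $x,y$ be as in \ref{laman} and set $f=y/x$. By \ref{laman} and \eqref{tight}, the space of the $z\in V_F$ with $fz\in V_F$ has dimension $2$. Adjoin two more indeterminates to $F$ and let $z$ be the element of this space which has them as coordinates. Then $\trdeg_KF=2N+2$, and $F$ is generated by the values of $x,y,z$.

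Set $g=z/x$ and let $k$ be the codimension of $V_F+gV_F$ in $F^X$. The space of the $v\in V_F$ with $gv\in V_F$ is defined over $K(g)$ and has dimension $k+2$. It contains $x$ and $y$, since $gx=z$ and $gy=fz$. The values of $x$ and $y$ generate $F$ over $K(g)$, and so
$$2N+2\leq \trdeg_KK(g)+2(k+2).$$
That is, $\trdeg_KK(g)\geq |X|-2k$. By \ref{ears} we have $k=0$. Hence $x,y,z$ and $w=fz$ satisfy \eqref{goal}.
\end{proof}

The next examples show the role of the assumptions in \ref{main}.

\begin{example}
\label{ex1}
The bound $2k$ cannot be raised. A set of $2n+1$ points on a rational normal curve of $\PP^n$ is not defined by quadrics. There is also a set of $9$ points of $\PP^4$ in general linear position whose coordinate ring is quadratic and not Koszul \cite[Sect.~4]{CRV}.
\end{example}

\begin{example}
\label{ex2}
To a graph associate the points $e_a-e_b$, one for each edge $ab$. They form a $2$-sparse set if and only if every subgraph with $v\geq 3$ vertices has at most $2v-4$ edges. So \ref{main} applies, for instance, to all triangle-free planar graphs.

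It also applies to the graph with $7$ vertices and $10$ edges obtained from a pentagon by duplicating two adjacent vertices. This gives $10$ points of $\PP^5$ for which, in characteristic $2$, there are no $x,y$ as in \ref{main}(2). Suppose there are, and write $y^2=xw$. Then $x$ is a unit and $xV+yV=K^X$. So $\{v\in V: yv\in xV\}$ has dimension $2$, with basis $x,y$. Since $V$ is defined over the prime field, it contains $u=\sqrt x$ and $u'=\sqrt w$, and $y=uu'$. From $yu=xu'$ we get $u=\alpha x+\beta y$ with $\alpha,\beta\in K$, that is, $1=\alpha u+\beta u'\in V$. This is impossible, because every element of $V$ sums to zero along a pentagon.
\end{example}

\begin{example}
\label{ex3}
The existence of $x,y$ as in \ref{main}(2) depends on $X$ being reduced. The algebra
$$A=K[t,z,w,y]/(y^2,yz,z^2-wy,t^2,tw,w^2-tz,wz)$$
of \cite[Example 2.5]{C2} has Hilbert function $(1,4,3)$, and no linear form $\ell$ satisfies both $\ell^2=0$ and $\ell A_1=A_2$. The quadrics apolar to its ideal are spanned by $ty$, $z^2+2wy$ and $w^2+2tz$, and any $j\geq 1$ independent ones involve at least $j+1$ variables. Hence the scheme defined by $A[x]$ in $\PP^4$ meets every $k$-plane, $k\geq 1$, in length at most $2k$. But all its Artinian reductions are isomorphic to $A$.
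\end{example}

\section{Higher degree and higher dimension}

We prove \ref{higher} and \ref{CM}. Both proofs use the following form of the Dilworth truncation theorem, see \cite{Lo,LY}. We include a short proof by differentiation.

\begin{lemma}
\label{dil}
Let $\Lambda_1,\dots,\Lambda_m$ be non-zero subspaces of $K^{n+1}$. Extend scalars to $F=K(s_0,\dots,s_n)$ and let $H$ be the kernel of the linear form $x$ with coefficients $s_0,\dots,s_n$. Set $\Lambda_J=\sum_{j\in J}\Lambda_j$. Then $\{1,\dots,m\}$ has a partition into parts $J$ such that
$$\dim\sum_{j=1}^m(\Lambda_j\cap H)=\sum_J(\dim \Lambda_J-1).$$
\end{lemma}

\begin{proof}
The space $H_J=\Lambda_J\cap H$ has dimension $\dim\Lambda_J-1$. Among the partitions with $\sum_JH_J=\sum_j(\Lambda_j\cap H)$ choose one with the fewest parts. We show that the sum of the $H_J$ is direct.

If not, take a relation $v_1+\dots+v_r=0$ with $0\neq v_i\in H_{J_i}$, with distinct parts $J_i$ and with $r$ minimal. Up to scalars it is the only relation among the $v_i$. For a $K$-derivation $D$ of $F$ we have
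$$Dv_i\in\Lambda_{J_i},\qquad \sum Dv_i=0,\qquad x(Dv_i)=-(Dx)(v_i).$$
As $Dx$ is an arbitrary linear form, the values $x(Dv_i)$ can be any $r$ scalars with sum zero. Given $u=\sum u_i\in H$ with $u_i\in\Lambda_{J_i}$, choose $D$ so that $x(Dv_i)=x(u_i)$ for all $i$. Then $u=\sum(u_i-Dv_i)\in\sum H_{J_i}$. So the parts $J_1,\dots,J_r$ can be merged, a contradiction.
\end{proof}

For a subspace $P\subseteq F^X$ set $\St(P)=\{h\in F^X: hP\subseteq P\}$. This is the ring of the functions that are constant on the parts of some partition of $X$. We use the linear Kneser theorem of Mirandola and Z\'emor \cite[Theorem 3.3]{MZ}: over any field, non-zero subspaces $P,Q\subseteq F^X$ satisfy
\begin{equation}
\label{kneser}
\dim PQ\geq \dim P+\dim Q-\dim\St(PQ).
\end{equation}

\begin{lemma}
\label{growth}
Let $X$ be $d$-sparse, let $F$ and $x$ be as in \ref{dil}, and write $V$ for $V_F$. Let $V'\subseteq V$ be a subspace containing $x$ and set $P=V'V^{d-1}$. Then either $P=F^X$ or $\dim F^X/P<\dim V/V'$.
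\end{lemma}

\begin{proof}
The space $P$ is the direct sum of its restrictions to the parts of the partition given by $\St(P)$, and each restriction is stabilized only by the constants. On a part with one point the restriction is $F$, since $x^d\in P$. Let $Y_1,\dots,Y_m$ be the other parts. We may assume $m>0$.

Set $v_j=\dim V'|_{Y_j}$. For $i\leq d-1$, a function that stabilizes $(V'V^i)|_{Y_j}$ also stabilizes $P|_{Y_j}$, and so is constant. Applying \eqref{kneser} $d-1$ times and using sparsity, we get
$$\dim P|_{Y_j}\geq v_j+(d-1)(\rank Y_j-1)\geq v_j+\frac{d-1}{d}|Y_j| .$$
Hence $\dim F^X/P\leq \sum_j(|Y_j|/d-v_j)$.

Let $V''\subseteq V$ consist of the linear forms that are proportional to $x$ on each $Y_j$. Then $\dim V'\leq\dim V''+\sum_j(v_j-1)$. Moreover $V''$ is the annihilator of $\sum_j(\Lambda_j\cap H)$, where $\Lambda_j$ is the span of the $p_i$ with $i\in Y_j$. By \ref{dil} and sparsity,
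$$\dim V/V''=\sum_J\Bigl(\rank\bigcup_{j\in J}Y_j-1\Bigr)\geq\sum_j|Y_j|/d .$$
Therefore $\dim V/V'\geq m+\sum_j(|Y_j|/d-v_j)>\dim F^X/P$.
\end{proof}

\begin{proof}[Proof of \ref{higher}]
Extend scalars to $F$ and set $A=R/(x)=\bar S/\bar I$, with $\bar S$ the symmetric algebra of $A_1$. The algebras $R$ and $A$ have the same graded Betti numbers $\beta_{ij}$ over their polynomial rings. By \ref{growth} with $V'=V$ we have $R_d=F^X$. So $A_{d+1}=0$, and $\beta_{ij}=0$ for $j>i+d$.

Suppose that $\bar I$ has a minimal generator of degree $d+1$. Then some non-zero functional $\Phi$ on $\bar S_{d+1}$ vanishes on $\bar S_1\bar I_d$. It defines a non-zero pairing $(u,v)\mapsto\Phi(uv)$ between $A_1$ and $A_d$. Write the left kernel as $V'/Fx$. The pairing has rank $\dim V/V'$, and its right kernel contains $V'A_{d-1}$. Hence
$$0<\dim V/V'\leq \dim A_d/V'A_{d-1}=\dim F^X/V'V^{d-1},$$
contradicting \ref{growth}. So $\beta_{1j}=0$ for $j>d$.

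For $d=2$ the bound on the rate is \ref{main}(1), so let $d\geq 3$. By Serre's inequality \cite[3.3.2]{A}, in its graded form, the series $\sum\dim\Tor_i^R(K,K)_j\,t^iu^j$ is bounded coefficientwise by
$$(1+tu)^N\Big/\Bigl(1-\sum_{i\geq 1,\,j}\beta_{ij}t^{i+1}u^j\Bigr),\qquad N=\dim R_1 .$$
This gives $t_2\leq d$ and $t_i\leq i\max\{d/2,(d+2)/3\}$ for all $i$. For $i\geq 3$ and $d\geq 3$ the last number is at most $(d-1)(i-1)+1$.
\end{proof}

Now let $K$ be algebraically closed. For a reduced equidimensional subscheme $Y\subseteq\PP^n$ let $c(Y)$ be the codimension of $Y$ in its linear span. We call a reduced equidimensional subscheme $X\subseteq \PP^n$ \emph{$d$-sparse} if every union $Y$ of components of $X$ is a linear space or satisfies $\deg Y\leq d\,c(Y)$. For finite sets this is the earlier definition, and in general it is the numerical assumption of \ref{CM}.

\begin{lemma}
\label{section}
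Let $X$ be $d$-sparse of dimension $m\geq 1$, and let $H$ be the generic hyperplane, over an algebraic closure $F$ of $K(s_0,\dots,s_n)$. Then $X\cap H$ is $d$-sparse.
\end{lemma}

\begin{proof}
Let $X_i$ be the components of $X$. By Bertini's theorem $X\cap H$ is reduced, and $\Gamma_i=X_i\cap H$ is irreducible if $m\geq 2$. Also, $\Gamma_i$ spans the intersection of $H$ with the span of $X_i$.

Let $Y$ be a union of components of $X$. By \ref{dil} we can group these components into unions $Y_1,\dots,Y_r$ so that
$$c(Y\cap H)=\sum_{j=1}^r c(Y_j)+(r-1)m .$$
If $r=1$, then $Y\cap H$ inherits the required condition from $Y$. If $r\geq 2$, then
$$\deg (Y\cap H)\leq\sum_{j=1}^r\bigl(d\,c(Y_j)+1\bigr)\leq d\,c(Y\cap H),$$
since $r\leq d(r-1)m$. So the condition holds for all unions of the $\Gamma_i$. This settles the case $m\geq 2$.

Let $m=1$. The group $G$ of automorphisms of $F$ over $K(s_0,\dots,s_n)$ permutes each $\Gamma_i$ and preserves ranks. For all $i,j$ it is transitive on the pairs $(p,q)\in\Gamma_i\times\Gamma_j$ with $p\neq q$. Indeed, these pairs form the geometric generic fibre, over the space of hyperplanes $H'$, of the irreducible variety of triples $(p,q,H')$ with $p\in X_i\cap H'$, $q\in X_j\cap H'$ and $p\neq q$.

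For non-empty $Z\subseteq X\cap H$ set $\varphi(Z)=|Z|-d\rank Z$. Suppose that $X\cap H$ is not $d$-sparse. Then some set with at least two points has $\varphi\geq 1-d$, which is the value of $\varphi$ on single points. So a largest set $Z$ on which $\varphi$ attains its maximum has $|Z|\geq 2$ and $\varphi(Z)\geq 1-d$. If $\sigma\in G$ and $\sigma Z$ meets $Z$, then
$$\varphi(Z\cup\sigma Z)\geq\varphi(Z)+\varphi(\sigma Z)-\varphi(Z\cap\sigma Z)\geq\varphi(Z),$$
and hence $\sigma Z=Z$. Let $q\in Z\cap\Gamma_j$ and choose $p\in Z$ different from $q$. Every $q'\in\Gamma_j$ different from $p$ is the image of $q$ under some $\sigma$ that fixes $p$, and so lies in $Z$. Thus $Z$ is a union of sets $\Gamma_j$. By the first part of the proof $\varphi(Z)\leq -d$, a contradiction.
\end{proof}

\begin{proof}[Proof of \ref{CM}]
We may assume $m=\dim R\geq 1$. Apply \ref{section} $m-1$ times. Since $R$ is Cohen-Macaulay, we get an algebraically closed field $F\supseteq K$ and a regular sequence of linear forms $x_1,\dots,x_{m-1}$ in $R\otimes_KF$ such that the quotient is the coordinate ring of a $d$-sparse set of points. This quotient has the same graded Betti numbers as $R$. So $R$ is defined in degree $\leq d$, and for $d\geq 3$ the last paragraph of the proof of \ref{higher} gives $\rate(R)\leq d-1$.

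Let $d=2$. By \ref{TH} there are linear forms $x_1,\dots,x_m,y,z$ in $R\otimes_KF$ that satisfy the assumptions of \ref{crit}, with $y=z$ if the characteristic is not $2$. These assumptions are constructible conditions, so such forms exist over $K$. Hence $R$ is Koszul, and it is G-quadratic in characteristic $\neq 2$.

In the latter case $A=R/(x_1,\dots,x_m)$ satisfies $y^2=0$ and $A_2=yA_1$. Over such an algebra the Poincar\'e series of every finitely generated module is a polynomial divided by $1-h_1t+h_2t^2$, where $h_i=\dim A_i$, by \cite[Theorem 1.1]{AIS}. The $m$-th syzygy $M$ of a finitely generated graded $R$-module is zero or maximal Cohen-Macaulay. So its Poincar\'e series over $R$ is that of $M\otimes_RA$ over $A$, and (2) follows.
\end{proof}

\section{Final remarks}

In \cite[Sect.~4]{C2} Conca asks whether a quadratic algebra $A$ with $A_3=0$, $\dim A_2<\dim A_1$ and no socle in degree $1$ is G-quadratic. One inequality is not enough. Take the fibre product of $K[u,v]/(u^2,v^2)$ and an Artinian reduction of the $9$ points in \ref{ex1}. It is quadratic with Hilbert function $(1,6,5)$ and no socle in degree $1$, but it is not Koszul, by \cite[Theorem 4]{BF}. By \ref{main}, a suitable Artinian reduction of a set of points is G-quadratic, in characteristic $\neq 2$, as soon as every subset with at least two points has $h$-vector $(1,h_1,h_2)$ with $h_2<h_1$.

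Our arguments leave the following questions open. Here $K$ is algebraically closed.
\begin{itemize}
\item[(1)] Is the coordinate ring of a $2$-sparse set G-quadratic in characteristic $2$? By \ref{ex2}, the initial ideal cannot always have the shape used in \ref{crit}.
\item[(2)] For $d\geq 3$, does the ideal of a $d$-sparse set have a Gr\"obner basis of forms of degree $\leq d$ in suitable coordinates?
\end{itemize}

\begin{thebibliography}{CDR}

\bibitem[A]{A} L.~L.~Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem[AIS]{AIS} L.~L.~Avramov, S.~B.~Iyengar, L.~M.~\c{S}ega, \emph{Free resolutions over short local rings}, J. London Math. Soc. 78 (2008), 459--476.

\bibitem[BF]{BF} J.~Backelin, R.~Fr\"oberg, \emph{Koszul algebras, Veronese subrings and rings with linear resolutions}, Rev. Roumaine Math. Pures Appl. 30 (1985), 85--97.

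\bibitem[C1]{C1} A.~Conca, \emph{Gr\"obner bases for spaces of quadrics of low codimension}, Adv. in Appl. Math. 24 (2000), 111--124.

\bibitem[C2]{C2} A.~Conca, \emph{Gr\"obner bases for spaces of quadrics of codimension $3$}, J. Pure Appl. Algebra 213 (2009), 1564--1568; arXiv:0709.3917.

\bibitem[CDR]{CDR} A.~Conca, E.~De Negri, M.~E.~Rossi, \emph{On the rate of points in projective spaces}, Israel J. Math. 124 (2001), 253--265.

\bibitem[CRV]{CRV} A.~Conca, M.~E.~Rossi, G.~Valla, \emph{Gr\"obner flags and Gorenstein algebras}, Compositio Math. 129 (2001), 95--121.

\bibitem[CTV]{CTV} A.~Conca, N.~V.~Trung, G.~Valla, \emph{Koszul property for points in projective spaces}, Math. Scand. 89 (2001), 201--216.

\bibitem[D]{D} A.~D'Al\`i, \emph{The Koszul property for spaces of quadrics of codimension three}, J. Algebra 490 (2017), 256--282.

\bibitem[E]{E} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

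\bibitem[EK]{EK} D.~Eisenbud, J.-H.~Koh, \emph{Remarks on points in a projective space}, in: Commutative algebra (Berkeley, 1987), MSRI Publ. 15, Springer, 1989, 157--172.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[G]{G} M.~Green, \emph{The Eisenbud-Koh-Stillman conjecture on linear syzygies}, Invent. Math. 136 (1999), 411--418.

\bibitem[K]{K} G.~Kempf, \emph{Syzygies for points in projective space}, J. Algebra 145 (1992), 219--223.

\bibitem[L]{L} N.~Lam, \emph{On the conjecture of the resolution of a finite set of points in projective space}, in: First International Tainan-Moscow Algebra Workshop (Tainan, 1994), 229--235.

\bibitem[Lo]{Lo} L.~Lov\'asz, \emph{Flats in matroids and geometric graphs}, in: Combinatorial surveys, Academic Press, 1977, 45--86.

\bibitem[LY]{LY} L.~Lov\'asz, Y.~Yemini, \emph{On generic rigidity in the plane}, SIAM J. Algebraic Discrete Methods 3 (1982), 91--98.

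\bibitem[MZ]{MZ} D.~Mirandola, G.~Z\'emor, \emph{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory 61 (2015), 4928--4937; arXiv:1501.06419.

\bibitem[Pf]{Pf} A.~Pfister, \emph{Quadratic forms with applications to algebraic geometry and topology}, London Math. Soc. Lecture Note Ser. 217, Cambridge Univ. Press, 1995.

\bibitem[P]{P} A.~Polishchuk, \emph{Koszul configurations of points in projective spaces}, J. Algebra 298 (2006), 273--283; arXiv:math/0412441.

\bibitem[T]{T} R.~Treger, \emph{On equations defining arithmetically Cohen-Macaulay schemes, I}, Math. Ann. 261 (1982), 141--153.

\end{thebibliography}

\end{document}
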